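\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the defocusing Schr\"odinger equation\\ without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the defocusing nonlinear Schr\"odinger equation has a global weak solution for every initial datum of finite energy, however fast the nonlinearity grows. The result holds in any dimension, on any open subset of a complete Riemannian manifold, and for systems. It is the Schr\"odinger counterpart of a theorem proved by Strauss in 1970 for the wave equation. The proof rests on a local $L^1$ estimate of the pressure. For supercritical powers on flat domains, the method also gives a logarithmic gain of integrability for the potential energy.
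\end{abstract}

\noindent{\bf Key words:}~~Schr\"odinger equation, supercritical nonlinearity, weak solution, pressure estimate, renormalization.

\vspace{2mm}

\noindent{\bf AMS (MOS) subject classification:} 35Q55, 35D30, 35B45, 35A01.

\section{Introduction}

We consider the Cauchy problem for the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
  iu_t+\Delta u=f(u)\quad\text{in }\RR\times\Omega .
\end{equation}
Here $\Omega$ is an open subset of $\RR^d$, $d\ge1$, or more generally of a complete Riemannian manifold, and $u$ vanishes on the boundary of $\Omega$ if there is one. The model nonlinearity is
\begin{equation}\label{model}
  f(z)=g(|z|^2)z,\qquad g:[0,\infty)\to[0,\infty)\ \text{continuous},
\end{equation}
with potential $F(z)=\frac12\int_0^{|z|^2}g$. The sign of $g$ makes the equation {\sl defocusing}. We assume nothing about the size of $g$ at infinity, and $g$ need not be monotone. For instance, $g(s)=e^s-1$ and $g(s)=e^{e^s}(1+\sin s)$ are allowed in every dimension.

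Equation \eqref{nls} is a basic model in nonlinear optics and in the theory of superfluids. In its hydrodynamic interpretation, $|u|^2$ is a density, $\mathrm{Im}(\bar u\nabla u)$ is a momentum density, and
\begin{equation}\label{press}
  P=u\cdot f(u)-2F(u)
\end{equation}
is a pressure, the dot denoting the real scalar product. Fast growth of $g$ corresponds to a stiff equation of state. Regular solutions preserve the mass $\int_\Omega|u|^2$ and the energy
\begin{equation}\label{energy}
  \calE(u)=\int_\Omega\Big(\frac12|\nabla u|^2+F(u)\Big)\,dx .
\end{equation}
These bounds do not prevent singularities: smooth solutions can blow up for supercritical powers \cite{MRRS,BCGS}. A global theory that covers all data of finite energy therefore has to work with weak solutions.

The construction of weak solutions by compactness goes back to Segal \cite{Seg} and J.-L.~Lions \cite{JLL}. For \eqref{nls} with nonlinearities of polynomial growth we refer to \cite{GV} and \cite[Ch.~9]{Caz}. In this method the energy has to control the nonlinear term, which leads to an assumption of the form
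\begin{equation}\label{old}
  |f(z)|/F(z)\to0\quad\text{as }|z|\to\infty
\end{equation}
(see \cite[Ch.~3]{S89} and \cite{St92}). Condition \eqref{old} excludes even $F(z)\sim e^{|z|}$. In two dimensions one can go somewhat further by means of the Moser--Trudinger inequality \cite{Caz79}. In particular, for $g(s)=e^{4\pi s}-1$ on $\RR^2$, global well-posedness up to an energy threshold is proved in \cite{CIMM}. Exponential nonlinearities on compact surfaces are treated by probabilistic methods in \cite{LMS}. Uniqueness of smooth solutions among weak ones is studied in \cite{St06} and, for faster growth, in \cite{MM}.

For the wave equation $u_{tt}-\Delta u+f(u)=0$, Strauss \cite{S70} showed that \eqref{old} is not needed and that the sign condition $uf(u)\ge0$ suffices. He multiplies the equation by $u$ and observes that, after an integration by parts, $\iint u_{tt}u$ is controlled by the energy. This bounds $uf(u)$ in $L^1$ and makes $f(u)$ equi-integrable. For \eqref{nls}, the same multiplier produces $\iint iu_t\cdot u$. This term counts the rotations of the phase, and the energy gives no direct information on it.

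On $\RR^d$ the missing bound can be recovered from a Morawetz inequality \cite{LS}. That argument needs a convex weight. There is no useful one on a closed manifold, and in a bounded domain the boundary term has the wrong sign. To our knowledge it has remained open whether Strauss' theorem holds for \eqref{nls}, even for $g(s)=e^s-1$ in a ball or a torus of dimension three.

We prove that it does hold, on every $\Omega$. The starting point is the balance of momentum, which has the form
\[
  J_t+\dive S+\nabla\big(P-\tfrac12\Delta|u|^2\big)=0,\qquad |S|\le C|\nabla u|^2 .
\]
It determines $P$ only up to a function of time. That function has to be found from the set where $|u|$ is moderate, on which $P$ is bounded. This set is large, but it is irregular and it moves. Moreover, $S$ is only integrable, so it cannot be paired with the singular integrals that occur in the usual pressure estimates for compressible fluids \cite{PLL}. We deal with this in two steps.\\[2mm]
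$(i)$~~The curl of $J$ is bounded in $L^1$, like $S$. We solve a heat equation with source $S+\curl J$ and show that its solution $Z$ makes $J+\dive Z$ a gradient $\nabla\psi$, up to a smooth error. The function $\psi$ is a single-valued substitute for the phase.\\[1mm]
$(ii)$~~On the set where $u$ and $Z$ are both bounded, $\nabla\psi$ is square integrable. We renormalize the equation for $\psi$ on this set. The mean pressure then appears with a coefficient that stays away from zero, and all other terms can be estimated.\\[2mm]
The second step uses the truncation estimate of Boccardo and Gallou\"et \cite{BG}, and cut-off functions of the kind employed for renormalized solutions \cite{BM}. Once the pressure is bounded, we pass to the limit as in \cite{S70}.

Section~\ref{sec:main} contains the assumptions, the results and some auxiliary facts. The proofs are given in Section~\ref{sec:proof}, which ends with an example showing that the condition $F\ge0$ alone does not guarantee existence.

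\section{Preliminary notions and main result}\label{sec:main}

Let $M$ be a smooth, connected, complete Riemannian manifold of dimension $d\ge1$ without boundary, and let $\Omega\subset M$ be any open set. The choice $\Omega=M$ is allowed, and $\Delta$ is the Laplace--Beltrami operator. The unknown takes values in $\CC^m$, $m\ge1$, which we regard as a real Euclidean space with the product $z\cdot w=\mathrm{Re}\sum_k z_k\bar w_k$. Thus $iz\cdot w=-z\cdot iw$. We set
\[
  H:=L^2(\Omega;\CC^m),\qquad V:=H^1_0(\Omega;\CC^m),
\]
and write $\|\cdot\|$ for the norm of $H$.

We assume that $f=\nabla F$, where
\begin{equation}\label{hp1}
  F\in C^1(\CC^m),\qquad F\ge F(0)=0,\qquad F(e^{i\theta}z)=F(z)\quad\text{for all }\theta\in\RR .
\end{equation}
The last property gives $iz\cdot f(z)=0$. The defocusing condition is the following: for every $\eps\in(0,1]$ there is $c_\eps\ge0$ such that
\begin{equation}\label{hp2}
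  |f(z)|\le\eps\,z\cdot f(z)+c_\eps\quad\text{for all }z\in\CC^m .
\end{equation}

\begin{remark}
Condition \eqref{hp2} restricts the direction of $f$, not its size. It holds for every $f$ of the form \eqref{model}, with $c_\eps=\max_{|z|\le1/\eps}|f(z)|$. It also holds for every convex $F$ satisfying \eqref{hp1}. Indeed, in that case $f(z)\cdot(w-z)\le F(w)$, and one can maximize over $|w|=1/\eps$.
\end{remark}

The initial datum is only required to have finite mass and energy:
\begin{equation}\label{hp3}
  u_0\in V,\qquad F(u_0)\in L^1(\Omega).
\end{equation}

\begin{definition}\label{def}
A function $u$ is a {\rm weak solution} of \eqref{nls} with datum $u_0$ if:
\begin{itemize}
\item[(a)] $u:\RR\to V$ is weakly continuous, $u\in C(\RR;H)$, and $f(u)\in L^1_\loc(\RR\times\Omega)$;
\item[(b)] equation \eqref{nls} holds in the sense of distributions in $\RR\times\Omega$;
\item[(c)] $u(0)=u_0$;
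\item[(d)] $\|u(t)\|=\|u_0\|$ and $\calE(u(t))\le\calE(u_0)$ for every $t\in\RR$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{hp1}, \eqref{hp2} and \eqref{hp3}. Then \eqref{nls} has a weak solution $u$ with datum $u_0$ such that
\begin{equation}\label{extra}
  u\cdot f(u)\in L^1_\loc(\RR\times\Omega).
\end{equation}
If, in addition, $M$ is flat and $f$ has the form \eqref{model} with $g$ nondecreasing, then $u$ can be chosen so that also
\begin{equation}\label{log}
  \big(u\cdot f(u)-2F(u)\big)\log^\alpha(2+|u|)\in L^1_\loc(\RR\times\Omega)
  \quad\text{for all }\alpha\in(0,1/2).
\end{equation}
\end{theorem}

For $f(z)=|z|^{p-1}z$ with $p>1$, property \eqref{log} says that $|u|^{p+1}\log^\alpha(2+|u|)$ is locally integrable in space-time. When $p$ is supercritical, this does not follow from the bounds on mass and energy.

Assumption \eqref{hp2} cannot be omitted, even if $F$ is bounded.

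\begin{proposition}\label{sharp}
Let $m=1$, let $\Omega\subset\RR^d$ with $d\ge2$, and let $u_0\in V$ be essentially unbounded, with compact support in an open ball $B\Subset\Omega$. Then there is a smooth bounded $F$ satisfying \eqref{hp1} and \eqref{hp3} for which \eqref{nls} has no weak solution with datum $u_0$.
\end{proposition}

We shall use three standard facts, all in Euclidean coordinates. We write $\Delta_0$ for the Euclidean Laplacian and $W^{k,1}$ for the space of functions with $k$ spatial derivatives in $L^1$.

\begin{lemma}\label{tools}
{\rm(i)} Let $\Sigma\in C([t_0,t_1];W^{1,1}(\RR^d))$ be real-valued and let $Z(t)=\int_{t_0}^te^{(t-s)\Delta_0}\Sigma(s)\,ds$. Then $Z\in C([t_0,t_1];W^{2,1})\cap C^1([t_0,t_1];L^1)$ and, for every $\lambda>0$,
\begin{equation}\label{heat}
  \sup_t\|Z(t)\|_{W^{1,1}}\le C\sup_t\|\Sigma(t)\|_{L^1},\qquad
  \iint_{\{|Z|<\lambda\}}|\nabla Z|^2\le\lambda\iint|\Sigma|,
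\end{equation}
where $C$ depends only on $d$ and $t_1-t_0$.

{\rm(ii)} Let $Q\subset\RR^{1+d}$ be open and let $X\in L^1(Q;\RR^d)$. Suppose that a fixed linear combination $\Theta$ of the first spatial derivatives of $X$ solves the heat equation in $Q$. Then $\Theta$ is smooth, and on each compact subset of $Q$ each derivative of $\Theta$, including $\Theta$ itself, is bounded by $C\|X\|_{L^1(Q)}$.

{\rm(iii)} Let $\phi\in W^{1,1}\cap L^\infty$ have compact support and let $W$ be a $W^{1,1}$ vector field with $|\nabla\phi||W|\in L^1$. Then $\int\phi\dive W=-\int\nabla\phi\cdot W$.
\end{lemma}

\begin{proof}
(i) The heat kernel $\Gamma$ satisfies $\|\Gamma(t)\|_{L^1}=1$ and $\|\nabla\Gamma(t)\|_{L^1}\le Ct^{-1/2}$. This gives the regularity of $Z$ and the first inequality. The second is the truncation estimate of \cite{BG}. For smooth compactly supported $\Sigma$, it follows by testing $Z_t-\Delta_0Z=\Sigma$ with $\max\{-\lambda,\min\{Z,\lambda\}\}$. In general one approximates $\Sigma$ in $L^1$. Then $Z$ and $\nabla Z$ converge in $L^1$, and Fatou's lemma applies.

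(ii) Let $\zeta\in C_c^\infty(Q)$ be equal to $1$ near the compact set. Then $\zeta\Theta=\Gamma*(\partial_t-\Delta_0)(\zeta\Theta)$. The distribution convolved with $\Gamma$ is supported away from the compact set, and $\Gamma$ is smooth outside the space-time origin. Hence all derivatives can be moved off $X$.

(iii) Truncate the components of $W$ and use dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\textbf{Step 1. Approximation.}~~%
We first construct potentials $F_n$, $n\ge2$, satisfying \eqref{hp1}, whose gradients $f_n$ are globally Lipschitz, and such that
\begin{gather}
  0\le F_n(z)\le F(z)+|z|^2/n,\qquad f_n\to f\ \text{ locally uniformly},\label{app1}\\
  |f_n(z)|\le\eps\,z\cdot f_n(z)+c'_\eps\quad\text{for all }z\in\CC^m,\ \eps\in(0,1],\label{app2}
\end{gather}
with $c'_\eps$ independent of $n$.

If $f$ has the form \eqref{model} with $g$ nondecreasing, we replace $g$ by
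\begin{equation}\label{gn}
  g_n(s):=n\int_{\min\{s,n\}-1/n}^{\min\{s,n\}}g(\tau^+)\,d\tau .
\end{equation}
This function is Lipschitz, nondecreasing and eventually constant, and $0\le g_n\le g$. All the required properties follow. In this case we also have $z\cdot f_n(z)\ge2F_n(z)$.

In the general case put $G_n(z):=F(z)+|z|^2/n$. Its gradient satisfies \eqref{hp2} with the constant $c_\eps+2/\eps$. Choose a smooth function $\theta_n$ with $0\le\theta_n'\le1$ which vanishes on $[0,1/n]$, has slope one on $[2/n,n]$, and is constant on $[n+1,\infty)$. Then
\[
  \tilde f_n:=\nabla(\theta_n\circ G_n)=\theta_n'(G_n)\nabla G_n
\]
is continuous, has compact support, and satisfies \eqref{hp2} with the same constant. Since $f$ vanishes on $\{F=0\}$, it tends to zero uniformly on $K\cap\{F\le2/n\}$ for every compact set $K$. Hence $\tilde f_n\to f$ locally uniformly.

Let $F_n$ be the convolution of $\theta_n\circ G_n$ with a radial mollifier. If its radius is small enough, then
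\[
  (1+|z|)\,|f_n-\tilde f_n|\le\frac1n,\qquad |F_n-\theta_n\circ G_n|\le\frac1{2n},\qquad
  F_n=0\ \text{ on }\Big\{G_n\le\frac1{2n}\Big\}.
\]
As $\theta_n(s)\le(s-1/n)^+$, we obtain \eqref{app1} and \eqref{app2}.

The functional $v\mapsto\int_\Omega F_n(v)$ is continuous on $H$. We can therefore choose $u_0^n\in C_c^\infty(\Omega;\CC^m)$ such that
\begin{equation}\label{data}
  u_0^n\to u_0\ \text{ in }V,\qquad\limsup_{n\to\infty}\calE_n(u_0^n)\le\calE(u_0),
\end{equation}
where $\calE_n$ is the energy with potential $F_n$. The Dirichlet Laplacian is self-adjoint in $H$, and its domain $D(\Delta)$ embeds in $H^2_\loc(\Omega)$. By the theory of Lipschitz perturbations of unitary groups \cite[Ch.~4]{CH}, the problem
\begin{equation}\label{nlsn}
  iu^n_t+\Delta u^n=f_n(u^n),\qquad u^n(0)=u_0^n,
\end{equation}
has a unique solution $u^n\in C^1(\RR;H)\cap C(\RR;D(\Delta))$. Testing with $iu^n$ and with $u^n_t$ gives
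\begin{equation}\label{cons}
  \|u^n(t)\|=\|u_0^n\|,\qquad\calE_n(u^n(t))=\calE_n(u_0^n)\quad\text{for all }t\in\RR .
\end{equation}
In particular, $u^n$ is bounded in $L^\infty(\RR;V)$ and $F_n(u^n)$ is bounded in $L^\infty(\RR;L^1(\Omega))$.

\medskip\noindent
\textbf{Step 2. A potential for the momentum.}~~%
In Steps 2 and 3 we write $u,f,F$ for $u^n,f_n,F_n$. Constants denoted by $C$ never depend on $n$.

Fix $T>0$, set $I:=(-T,T)$, and fix a point of $\Omega$. Near this point there are coordinates in which the volume density is constant: in any chart, replace the first coordinate by the integral of the density with respect to that coordinate. After a translation and a dilation, the point is the origin and the chart contains the closed ball $\overline{B_5}$. In these coordinates
\[
  \Delta=\partial_j(a^{jl}\partial_l),
\]
where $a=(a^{jl})$ is smooth, symmetric and positive definite, and repeated indices are summed. If $M$ is flat, we take $a$ to be a constant multiple of the identity. In the chart, $\nabla$, $\dive$ and $dx$ have their Euclidean meaning. We write $(\dive S)_k=\partial_jS_{kj}$ and $(\curl X)_{kj}=\partial_jX_k-\partial_kX_j$.

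Define $P$ by \eqref{press}, and set
\[
  J_k:=iu\cdot\partial_ku,\qquad A_j:=a^{jl}\,u\cdot\partial_lu,\qquad
  b_k:=(\partial_ka^{jl})\,\partial_ju\cdot\partial_lu .
\]
Put also $q:=a^{jl}\partial_ju\cdot\partial_lu$. Since $iu_t=f(u)-\Delta u$, we have
\begin{align*}
  \partial_tJ_k&=2iu_t\cdot\partial_ku-\partial_k(u\cdot iu_t),\\
  u\cdot iu_t&=u\cdot f(u)-\dive A+q,\\
  2iu_t\cdot\partial_ku&=2\partial_kF(u)-\partial_j\big(2a^{jl}\partial_lu\cdot\partial_ku\big)+\partial_kq-b_k .
\end{align*}
These identities hold in distributions by the regularity of $u$. Let $\chi\in C_c^\infty(B_5;[0,1])$ be equal to $1$ on $B_4$, and define
\[
  S_{kj}:=2a^{jl}\partial_lu\cdot\partial_ku
   +\delta_{j1}\int_{-\infty}^{x_1}(\chi b_k)(t,s,x_2,\dots,x_d)\,ds .
\]
The three identities combine into the balance of momentum
\begin{equation}\label{mom}
  J_t+\dive S+\nabla(P-\dive A)=0\quad\text{in }\RR\times B_4 .
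\end{equation}
The matrix $\omega:=\curl J$ contains no second derivatives of $u$:
\begin{equation}\label{omega}
  \omega_{kj}=2i\partial_ju\cdot\partial_ku,\qquad\dive\omega=\Delta_0J-\nabla\dive J .
\end{equation}
The fields $J,A,S,\omega$ belong to $C(\RR;W^{1,1}(B_5))$, and \eqref{cons} yields
\begin{equation}\label{L1}
  \sup_t\int_{B_5}\big(|J|+|A|+|S|+|\omega|\big)\,dx\le C .
\end{equation}

For $|t|\le T+1$ we set
\[
  \Sigma:=\chi(S+\omega),\qquad Z(t):=\int_{-T-1}^te^{(t-s)\Delta_0}\Sigma(s)\,ds,\qquad X:=J+\dive Z .
\]
Lemma~\ref{tools}(i), applied to each entry, gives
\begin{equation}\label{Z}
  \sup_{|t|\le T+1}\|Z(t)\|_{W^{1,1}(\RR^d)}\le C,\qquad
  \int_I\int_{\{|Z|<\lambda\}}|\nabla Z|^2\le C\lambda .
\end{equation}
By \eqref{mom} and \eqref{omega},
\begin{equation}\label{X}
  X_t-\Delta_0X=J_t-\Delta_0J+\dive S+\dive\omega=\nabla\big(\dive(A-J)-P\big)
\end{equation}
in $(-T-1,T+1)\times B_4$. Hence $\Theta:=\curl X$ solves the heat equation in this cylinder. Since $X$ is bounded in $L^1$, Lemma~\ref{tools}(ii) bounds $\Theta$ and its derivatives on $I\times B_3$, uniformly in $n$. The same is then true of the field
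\[
  Y_k(t,x):=\int_0^1s\,x_j\,\Theta_{kj}(t,sx)\,ds .
\]
This is the homotopy formula of the Poincar\'e lemma. As $\Theta$ is closed, $\curl Y=\Theta$, and so $X-Y$ is a gradient in $B_3$.

Fix $\eta\in C_c^\infty(B_3)$ with $\eta\ge0$, $\int\eta=1$ and $\eta>0$ on $\overline{B_2}$. We define $\psi$ on $I\times B_3$ by
\begin{equation}\label{psi}
  \nabla\psi=J+\dive Z-Y,\qquad\int\eta\,\psi(t)\,dx=0 .
\end{equation}
Then $\psi\in C(\overline I;W^{2,1}(B_3))$. By \eqref{L1}, \eqref{Z} and Poincar\'e's inequality,
\begin{equation}\label{psib}
  \sup_{t\in I}\|\psi(t)\|_{W^{1,1}(B_3)}\le C .
\end{equation}
Set $W:=\nabla\psi+A-J$ and $\bar P(t):=\int\eta P(t)\,dx$. We claim that
\begin{equation}\label{psit}
  \psi_t=\dive W+\bar P-P+\gamma\quad\text{in }I\times B_3,\qquad\text{with }|\gamma|\le C .
\end{equation}
To see this, let the equation define the distribution $\gamma$. From \eqref{X} and \eqref{psi} we get
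\[
  \nabla\gamma=\Delta_0Y-Y_t,\qquad\int\eta\gamma\,dx=\int\nabla\eta\cdot W\,dx .
\]
Both right-hand sides are continuous and bounded uniformly in $n$. Therefore so is $\gamma$, which proves the claim. In particular, $\psi\in C^1(\overline I;L^1(B_3))$.

\medskip\noindent
\textbf{Step 3. A priori estimate of the pressure.}~~%
The pair $w:=(u,Z)$ satisfies
\begin{equation}\label{w}
  w_t=\partial_jU_j+\big(-if(u),\Sigma\big),\qquad U_j:=\big(ia^{jl}\partial_lu,\ \partial_jZ\big).
\end{equation}
By \eqref{cons}, \eqref{Z} and \eqref{psib}, there is $L\ge1$, independent of $n$, such that
\[
  \int\eta\,\big(|w|+|\psi|\big)\,dx\le L/2\quad\text{for all }t\in I .
\]
Let $\sigma$ be a smooth function of $w$ with values in $[0,1]$, equal to $1$ for $|w|\le L$ and to $0$ for $|w|\ge2L$. By Chebyshev's inequality, at each time the set $\{|w|+|\psi|\le L\}$ has measure at least $1/2$ with respect to $\eta\,dx$. Consequently,
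\begin{equation}\label{kappa}
  \kappa(t):=\int\frac{\eta\,\sigma(w)}{1+\psi^2}\,dx
  \quad\text{satisfies}\quad\kappa_0:=\frac1{2(1+L^2)}\le\kappa(t)\le1 .
\end{equation}

Let $D_t:=\{x\in B_3:|w(t,x)|\le2L\}$. On this set $|u|\le2L$. Hence \eqref{app1} and \eqref{psi} give
\begin{equation}\label{good}
  |f(u)|+|P|\le C,\qquad|\nabla\psi|+|W|+|U|\le C\big(1+|\nabla w|\big)\quad\text{on }D_t .
\end{equation}
Moreover, by \eqref{cons} and by \eqref{Z} with $\lambda=3L$,
\begin{equation}\label{goodgrad}
  \int_I\int_{D_t}|\nabla w|^2\,dx\,dt\le C .
\end{equation}

Consider now
\[
  \Phi(t):=\int\eta\,\sigma(w)\arctan\psi\,dx,\qquad|\Phi|\le\pi/2 .
\]
Both $w$ and $\psi$ are of class $C^1$ in time with values in $L^1(B_3)$. Thus $\Phi$ is absolutely continuous. By \eqref{psit} and \eqref{w},
\begin{align*}
  \Phi'=\kappa\bar P&+\int\frac{\eta\,\sigma(w)}{1+\psi^2}\,(\gamma-P)\,dx
   +\int\eta\arctan\psi\ D\sigma(w)\cdot\big(-if(u),\Sigma\big)\,dx\\
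  &-\int\nabla\Big(\frac{\eta\,\sigma(w)}{1+\psi^2}\Big)\cdot W\,dx
   -\int\partial_j\big(\eta\arctan\psi\ D\sigma(w)\big)\cdot U_j\,dx .
\end{align*}
All four integrands vanish outside $D_t$. The first two integrals are bounded by \eqref{good} and \eqref{L1}. The last two integrands are bounded by $C(1+|\nabla w|^2)$, again by \eqref{good}. In view of \eqref{goodgrad} and Lemma~\ref{tools}(iii), this bound also justifies the integrations by parts for almost every $t$. We conclude that
\begin{equation}\label{key}
  \kappa(t)\bar P(t)\le\Phi'(t)+C+C\int_{D_t}|\nabla w|^2\,dx\quad\text{for a.e. }t\in I .
\end{equation}

Taking $\eps=1$ in \eqref{app2} gives $u\cdot f(u)\ge-c_1'$. Together with the bound on $\int F(u)$, this shows that $\bar P\ge-C_*$ for a constant $C_*\ge0$ independent of $n$. By \eqref{kappa},
\[
  0\le\kappa_0(\bar P+C_*)\le\kappa\bar P+C_* .
\]
We integrate over $I$ and use \eqref{key} and \eqref{goodgrad}. This bounds $\int_I|\bar P|\,dt$. Using once more the lower bound on $u\cdot f(u)$ and the bound on $\int F(u)$, we arrive at
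\begin{equation}\label{P}
  \int_I|\bar P|\,dt+\int_I\int_{B_2}\big(|P|+|u\cdot f(u)|\big)\,dx\,dt\le C .
\end{equation}

\medskip\noindent
\textbf{Step 4. Passage to the limit.}~~%
We restore the index $n$. By \eqref{P} and a finite covering, $u^n\cdot f_n(u^n)$ is bounded in $L^1(Q)$ for every compact set $Q\subset\RR\times\Omega$. For measurable $E\subset Q$, inequality \eqref{app2} then gives
\[
  \iint_E|f_n(u^n)|\le\eps\,C_Q+c'_\eps|E|\quad\text{for all }\eps\in(0,1].
\]
Hence the sequence $f_n(u^n)$ is equi-integrable on $Q$.

It follows from \eqref{nlsn} that, for each $\varphi\in C_c^\infty(\Omega;\CC^m)$, the functions $t\mapsto\int u^n(t)\cdot\varphi$ are equicontinuous on bounded intervals. We apply the Arzel\`a--Ascoli theorem and the bound in $V$. Along a subsequence, $u^n(t)\rightharpoonup u(t)$ in $V$ for every $t$, where $u:\RR\to V$ is weakly continuous and $u(0)=u_0$.

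This convergence is strong in $H$. Indeed, fix $x_0\in M$ and let
\[
  \zeta_r(x):=\min\big\{1,(\dist(x,x_0)/r-1)^+\big\}.
\]
Testing \eqref{nlsn} with $i\zeta_ru^n$ gives
\[
  \int_\Omega\zeta_r|u^n(t)|^2\le\int_\Omega\zeta_r|u_0^n|^2+C|t|/r .
\]
The right-hand side tends to zero as $r\to\infty$, uniformly in $n$. Closed balls of $M$ are compact, so Rellich's theorem applies there to the extensions of $u^n(t)$ by zero. Thus $u^n(t)\to u(t)$ in $H$. We deduce that $\|u(t)\|=\|u_0\|$, and with weak continuity this gives $u\in C(\RR;H)$. The inequality $\calE(u(t))\le\calE(u_0)$ follows for each $t$ from \eqref{data}, \eqref{cons}, weak lower semicontinuity and Fatou's lemma.

By dominated convergence, $u^n\to u$ in $L^2_\loc(\RR;H)$, and so almost everywhere along a further subsequence. Then $f_n(u^n)\to f(u)$ almost everywhere by \eqref{app1}. By Vitali's theorem, this convergence also holds in $L^1_\loc(\RR\times\Omega)$. We can now pass to the limit in \eqref{nlsn}, and $u$ satisfies all conditions of Definition~\ref{def}. Finally, \eqref{extra} follows from \eqref{P} and Fatou's lemma.

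\medskip\noindent
\textbf{Step 5. Further integrability.}~~%
Assume that $M$ is flat and that $g$ is nondecreasing, and use the approximation \eqref{gn}. We return to the notation of Steps 2 and 3. Now $P\ge0$ and $b=0$, the matrix $S$ is positive semidefinite, and $\omega$ is antisymmetric. Since the heat kernel is positive,
\begin{equation}\label{pos}
  Z\xi\cdot\xi\ge0\quad\text{for all }\xi\in\RR^d .
\end{equation}
We shall exploit the principle that a positive definite matrix field with controlled divergence cannot concentrate. It appears in different forms in \cite{DR} and \cite{Ser}. The version needed here is proved directly.

Put $\rho:=|u|^2$, so that $\rho_t=-2\dive(aJ)$, and consider $\calV:=(1,\rho,\psi,Z)$. By \eqref{psit}, on $I\times B_2$ we have
\begin{equation}\label{V}
  \calV_t-\Delta_0\calV=\dive G+\Xi,
\end{equation}
where
\[
  G:=(0,\,-2aJ-\nabla\rho,\ A-J,\ 0),\qquad\Xi:=(0,\ 0,\ \bar P-P+\gamma,\ \Sigma).
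\]
Let $e$ be a sufficiently large constant multiple of $|\nabla u|^2$. By Steps 2 and 3,
\begin{equation}\label{Vb}
  |G|^2+|J|^2\le\rho\,e,\qquad
  \sup_{t\in I}\|\calV(t)\|_{W^{1,1}(B_2)}+\int_I\int_{B_2}\big(e+|\Xi|\big)\le C .
\end{equation}

We convolve $\calV,G,\Xi,J,Y,P,\gamma$ and $e$ with a spatial mollifier of small radius, without changing notation. On compact subsets of $I\times B_2$ this preserves the linear identities \eqref{psi} and \eqref{V}, the inequalities $P\ge0$ and \eqref{pos}, and the bounds \eqref{Vb}. For the first of these bounds one uses the Cauchy--Schwarz inequality. The following computations are then classical. Below, $\varphi\in C_c^\infty(I\times B_2)$ is an arbitrary nonnegative function and $\alpha\in(0,1/2)$. Constants may depend on $\varphi$ and $\alpha$, but not on $n$ or on the mollifier.

Set
\[
  R:=|\calV|\ge\max\{1,\rho\},\qquad\nu:=\calV/R,\qquad\ell:=1+\log R .
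\]
By \eqref{Vb} and Sobolev's inequality, $R\ell^2$ is locally bounded in $L^\infty_tL^1_x$. Since $|G|\le\sqrt{Re}$, the function $\ell|G|$ is locally bounded in $L^1$. Multiplying \eqref{V} by $\nu$ and writing $G^R:=\nu\cdot G$, we obtain
\begin{equation}\label{R}
  R_t=\dive(\nabla R+G^R)+\tau,\qquad\tau:=\nu\cdot\Xi-\nabla\nu:G-R|\nabla\nu|^2 .
\end{equation}
Test \eqref{R} with $\varphi$ and use $|\nabla\nu||G|\le\frac12R|\nabla\nu|^2+\frac12e$. This bounds $\iint\varphi R|\nabla\nu|^2$, and hence
\begin{equation}\label{ang}
  \iint\varphi\,\big(N^2+|\tau|\big)\le C,\qquad\text{where }N:=1+\sqrt e+\sqrt R\,|\nabla\nu| .
\end{equation}

Next, define $h$ by $h(1)=0$ and $h'(R)=1-\ell^{2\alpha-1}\in[0,1]$. Then $h''(R)=(1-2\alpha)\ell^{2\alpha-2}/R$. Testing \eqref{R} with $\varphi h'(R)$ gives
\[
  \iint\varphi h''|\nabla R|^2
  =\iint\Big(h\,(\varphi_t+\Delta_0\varphi)-h'\nabla\varphi\cdot G^R
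   -\varphi h''\nabla R\cdot G^R+\varphi h'\tau\Big).
\]
As $h''|G|^2\le e$, Young's inequality yields
\begin{equation}\label{rad}
  \iint\varphi\,\Lambda^2\le C,\qquad\text{where }\Lambda:=\ell^{\alpha-1}\frac{|\nabla R|}{\sqrt R}.
\end{equation}

We now use positivity. Let $\mu:=\psi/R$, which is a component of $\nu$. The matrix $K:=(Z-\psi\,\Id)/R$ is a linear function of $\nu$. By \eqref{psi}, $\dive(RK)=Y-J$. Taking the scalar product with $\nabla R$ and using \eqref{pos}, we find
\begin{equation}\label{ell}
  -\mu|\nabla R|^2\le K\nabla R\cdot\nabla R=(Y-J-R\dive K)\cdot\nabla R\le C\sqrt R\,N\,|\nabla R| .
\end{equation}

Finally, set $\beta:=\alpha\mu\ell^{\alpha-1}\in[-1,1]$. For any first derivative $\partial$ we have $\partial(\psi\ell^\alpha)=\ell^\alpha\partial\psi+\beta\,\partial R$. We test \eqref{psit} with $\varphi\ell^\alpha$, test \eqref{R} with $\varphi\beta$, and add the results. With $G^\psi$ denoting the third component of $G$, this gives
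\begin{align*}
  \iint\varphi P\ell^\alpha
  &=\iint\Big(\psi\ell^\alpha(\varphi_t+\Delta_0\varphi)-\nabla\varphi\cdot(\ell^\alpha G^\psi+\beta G^R)
   +\varphi\ell^\alpha(\bar P+\gamma)+\varphi\beta\tau\Big)\\
  &\quad-\iint\varphi\Big(\nabla\ell^\alpha\cdot(\nabla\psi+G^\psi)+\nabla\beta\cdot(\nabla R+G^R)\Big).
\end{align*}
The first integral on the right is bounded. This follows from the bounds on $R\ell^2$ and $\ell|G|$, from \eqref{P} and from \eqref{ang}. In the second integral we insert
\begin{gather*}
  \nabla\psi=\mu\nabla R+R\nabla\mu,\qquad\nabla\ell^\alpha=\alpha\ell^{\alpha-1}\frac{\nabla R}R,\\
  \nabla\beta=\alpha\ell^{\alpha-1}\Big(\nabla\mu-\frac{1-\alpha}\ell\,\mu\,\frac{\nabla R}R\Big).
\end{gather*}
Since $|\nabla\mu|\le N/\sqrt R$ and $|G|\le N\sqrt R$, we obtain
\begin{align*}
  &-\nabla\ell^\alpha\cdot(\nabla\psi+G^\psi)-\nabla\beta\cdot(\nabla R+G^R)\\
  &\qquad\le\alpha\ell^{\alpha-1}\Big(1-\frac{1-\alpha}\ell\Big)\frac{-\mu|\nabla R|^2}R+C\Lambda N+CN^2
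   \le C\Lambda N+CN^2 .
\end{align*}
The last inequality uses \eqref{ell} and the fact that the factor in parentheses lies in $(0,1)$. By \eqref{ang} and \eqref{rad}, we conclude that $\iint\varphi P\ell^\alpha\le C$.

Recall that $P\ge0$ and $\ell\ge1+\log^+\rho$. We apply Fatou's lemma twice, first to remove the mollifier and then as $n\to\infty$. This gives \eqref{log} and completes the proof of Theorem~\ref{main}.\qed

\begin{proof}[Proof of Proposition~\ref{sharp}]
We shall take $F(z)=\phi(|z|)$, where $\phi$ is smooth, $0\le\phi\le1$, and $\phi=0$ on $[0,1]$. Then $F(z)\le|z|^2$, so \eqref{hp1} and \eqref{hp3} hold. By Definition~\ref{def}(d), any weak solution $u$ satisfies $\sup_t\|u(t)\|_V\le C$. This constant, like all the following ones, is independent of $\phi$.

Let $\eta\in C_c^\infty(B;[0,1])$ be equal to $1$ on the support of $u_0$. Let $h:\RR\to[0,1]$ be smooth, with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. For integers $k\ge2$ set $H_k(z):=h(|z|-k)$. These functions are bounded in $C^2$ uniformly in $k$. The numbers $\delta_k:=\int H_k(u_0)$ are positive, because $u_0$ is unbounded, and they tend to zero.

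Mollify \eqref{nls} in space, apply the chain rule, and remove the mollifier. Since $f(u)\in L^1_\loc$ and $DH_k(u)\cdot if(u)=0$, we get
\[
  \frac d{dt}\int\eta H_k(u)=-\int\partial_j\big(\eta\,DH_k(u)\big)\cdot i\partial_ju\ge-C .
\]
Hence $|B\cap\{|u(t)|>k\}|\ge\delta_k/2$ for $0\le t\le c\,\delta_k$. By conservation of mass, there is $k_0\ge2$ such that $|u(t)|\le k_0-1$ on at least half of $B$, for every $t$.

Let $k\ge k_0$, and let $E_k\subset(k-1,k)$ be a finite union of intervals of total length $1/2$. The function $v:=\int_0^{|u(t)|}\mathbf 1_{E_k}$ vanishes on half of $B$ and equals $1/2$ where $|u(t)|>k$. For $0\le t\le c\,\delta_k$, the Poincar\'e and Cauchy--Schwarz inequalities give
\[
  \delta_k/4\le\int_Bv\le C\int_B|\nabla v|\le C\,\big|B\cap\{|u(t)|\in E_k\}\big|^{1/2}.
\]
Now choose $\phi$ oscillating so fast that, for each $k\ge k_0$, we have $|\phi'|\ge\delta_k^{-3}$ on some such set $E_k$. Then
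\[
  \int_0^{c\delta_k}\!\!\int_{B\cap\{|u|\in E_k\}}|f(u)|\,dx\,dt\ge c'>0\quad\text{for all }k\ge k_0 .
\]
The domains of integration are disjoint and $\delta_k\to0$. Thus $f(u)$ is not integrable on $(0,T)\times B$ for any $T>0$, contrary to Definition~\ref{def}(a).
\end{proof}

\begin{remark}
In \eqref{model} it is enough that $g\ge-\lambda$ for some $\lambda\ge0$. The substitution $v=e^{-i\lambda t}u$ replaces $g$ by $g+\lambda$ and changes the energy by a multiple of the conserved mass. Thus Theorem~\ref{main} gives existence for every continuous $g$ that is bounded from below.
\end{remark}

\begin{remark}
Estimate \eqref{P} is an interior one, which is why no regularity of $\partial\Omega$ is needed. We do not claim that $f(u)$ is integrable up to the boundary. Nor do we claim uniqueness, or equality in the energy inequality. The proof also uses that $f$ is bounded on bounded sets, so it does not cover potentials that take the value $+\infty$.
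\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} D.~Blanchard and F.~Murat, {\sl Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc. Edinburgh Sect.~A, {\bf127} (1997), 1137--1152.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et, {\sl Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal., {\bf87} (1989), 149--169.

\bibitem{BCGS} K.~Buck, A.~Carballeira, J.~G\'omez-Serrano and J.~Shi, {\sl Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five}, arXiv:2609.23685.

\bibitem{Caz79} T.~Cazenave, {\sl \'Equations de Schr\"odinger non lin\'eaires en dimension deux}, Proc. Roy. Soc. Edinburgh Sect.~A, {\bf84} (1979), 327--346.

\bibitem{Caz} T.~Cazenave, ``Semilinear Schr\"odinger Equations'', Courant Lecture Notes 10, Amer. Math. Soc., Providence, 2003.

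\bibitem{CH} T.~Cazenave and A.~Haraux, ``An Introduction to Semilinear Evolution Equations'', Oxford University Press, 1998.

\bibitem{CIMM} J.~Colliander, S.~Ibrahim, M.~Majdoub and N.~Masmoudi, {\sl Energy critical NLS in two space dimensions}, J. Hyperbolic Differ. Equ., {\bf6} (2009), 549--575.

\bibitem{DR} G.~De Philippis and F.~Rindler, {\sl On the structure of $\mathcal A$-free measures and applications}, Ann. of Math., {\bf184} (2016), 1017--1039.

\bibitem{GV} J.~Ginibre and G.~Velo, {\sl The global Cauchy problem for the non linear Schr\"odinger equation revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf2} (1985), 309--327.

\bibitem{LS} J.-E.~Lin and W.~A.~Strauss, {\sl Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal., {\bf30} (1978), 245--263.

\bibitem{JLL} J.-L.~Lions, ``Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires'', Dunod, Paris, 1969.

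\bibitem{PLL} P.-L.~Lions, ``Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models'', Oxford University Press, 1998.

\bibitem{LMS} F.~G.~Longmou-Moffo and M.~Sy, {\sl NLS with exponential nonlinearity on compact surfaces}, arXiv:2602.12163.

\bibitem{MM} M.~Majdoub and N.~Masmoudi, {\sl On uniqueness for supercritical nonlinear wave and Schr\"odinger equations}, arXiv:1301.4835.

\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski and J.~Szeftel, {\sl On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math., {\bf227} (2022), 247--413.

\bibitem{Seg} I.~E.~Segal, {\sl The global Cauchy problem for a relativistic scalar field with power interaction}, Bull. Soc. Math. France, {\bf91} (1963), 129--135.

\bibitem{Ser} D.~Serre, {\sl Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf35} (2018), 1209--1234.

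\bibitem{S70} W.~A.~Strauss, {\sl On weak solutions of semi-linear hyperbolic equations}, An. Acad. Brasil. Ci., {\bf42} (1970), 645--651.

\bibitem{S89} W.~A.~Strauss, ``Nonlinear Wave Equations'', CBMS Regional Conference Series in Mathematics 73, Amer. Math. Soc., Providence, 1989.

\bibitem{St92} M.~Struwe, {\sl Semilinear wave equations}, Bull. Amer. Math. Soc., {\bf26} (1992), 53--86.

\bibitem{St06} M.~Struwe, {\sl On uniqueness and stability for supercritical nonlinear wave and Schr\"odinger equations}, Int. Math. Res. Not. (2006), Art. ID 76737.

\end{thebibliography}

\end{document}
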